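\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\CCP}{\mathrm{CCP}}
\newcommand{\os}{\mathrm{os}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\title{Tightness of all operator system duals and preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

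\begin{abstract}
A complete (possibly non-unital) operator system $S$ has an operator system dual $S^\rd$, and a dual operator system $V$ has an operator system predual $V_\#$. For systems with generating cones, Ng and Tan described the ranges of these constructions through a condition on the bidual, called tightness.

In this article, we remove the generating cone assumption: $S^\rd$ and $V_\#$ are always tight, and $(S^\rd)_\#$ and $(V_\#)^\rd$ are the linear spans of $S_+$ and $V_+$ under an explicit matrix norm. We show that a complete operator system is tight if and only if every self-adjoint matrix of norm less than one over it is majorized by a positive contraction. We also remove the weak$^*$-assumptions on the involution and the order: an operator system has the form $S^\rd$ if and only if it is tight and is a dual operator space.

In particular, the Blecher--Magajna theorem on dual operator systems passes from the unital case to the tight case. So does Arveson's extension theorem, in every representation.
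\end{abstract}

\maketitle

\section{Introduction}

Choi and Effros \cite{CE} proved that the dual of a finite dimensional unital operator system can be made into a unital operator system. In infinite dimensions the order unit is usually lost, and the natural setting is Werner's theory \cite{Wer} of self-adjoint subspaces of $\CL(\KH)$. Duality in this setting was studied by Han \cite{Han}, Ng \cite{Ng}, Humeniuk, Kennedy and Manor \cite{HKM}, and Jia and Ng \cite{JN}. In particular, \cite{Ng,JN} associate with each complete operator system $S$ a dual operator system $S^\rd$, the universal one generated by $S^*$.

Recently, Ng and Tan \cite{NT} introduced the predual counterpart $V_\#$ of this construction. They call a complete operator system $T$ \emph{tight} if it has a generating cone and the canonical map $T^{\rd\rd}\to T^{**}$ is completely isometric. Their main results, \cite[Theorems 3.9 and 3.10]{NT}, concern a complete operator system $T$ and a dual operator system $V$, \emph{both with generating cones}. They state that $V_\#$ is tight, that $T$ is tight exactly when $T\cong (T^\rd)_\#$, and that $V$ is tight exactly when it has the form $S^\rd$.

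These results leave three questions.
\begin{enumerate}[Q1).]
\item What happens when the cones are not generating?
\item Can one recognize tightness inside $T$, without forming any dual space?
\item In order to know that $V$ has the form $S^\rd$, must one be given a weak$^*$-topology compatible with the involution and the order?
\end{enumerate}

We answer all three. Let $S$ be any complete operator system and $V$ be any dual operator system.
\begin{enumerate}[(i).]
\item Both $S^\rd$ and $V_\#$ are tight. Moreover,
$$(S^\rd)_\#\cong S^\rt,\qquad (V_\#)^\rd\cong V^\rt \qquad\text{and}\qquad S^{\rd\rd}\cong (S^\rt)^{**},$$
where the \emph{tight core} $S^\rt$ is the linear span of $S_+$, with the norm of a self-adjoint matrix $x$ being
$$\inf\big\{\max\{\|a\|,\|b\|\}: a,b\geq 0;\ -b\leq x\leq a\big\}$$
(see Theorem \ref{thm:always}).

\item $S$ is tight if and only if $S\cong W_\#$ for some dual operator system $W$. This happens if and only if, for every $n$, each $x\in \BM_n(S)_\sa$ with $\|x\|<1$ is majorized by a positive contraction in $\BM_n(S)$ (see Theorem \ref{thm:predual}).

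\item An operator system has the form $R^\rd$, for a complete operator system $R$, if and only if it is tight and is the dual of an operator space. It is then a dual operator system with respect to \emph{each} of its operator space preduals (see Theorem \ref{thm:dual}).
\end{enumerate}

The majorization condition cannot be relaxed. No finite set of matrix levels suffices in (ii) (Example \ref{eg:three}(c)). Statement (iii) fails if the norms of the majorants are allowed to grow by a fixed factor $c>1$, however close to $1$ (Example \ref{eg:not-dual}).

Several ingredients have earlier sources. For ordered Banach spaces, the duality between monotone norms and majorization is classical; see \cite{BR}, and the account in \cite{NL} of a theorem of Robinson and Yamamuro. Renorming the span of a closed cone is also a classical device. Matricial dualities between normality and two-sided decomposition properties appear in \cite{Han,Ng,HKM,AO}, and matrix gauges were used for non-unital operator systems by Russell \cite{Rus}. The unital case of the last assertion in (iii) is due to Blecher and Magajna \cite{BM}. As in Sakai's treatment of $W^*$-algebras \cite{Sak}, we describe self-adjointness and positivity by norm inequalities and apply the Krein--\v{S}mulian theorem. The new point is that in a tight system the whole positive part of the unit ball can do the work of the missing unit (Lemma \ref{lem:balls}). An equivalence between the categories of tight systems and tight dual systems is announced in \cite{NT} as the subject of a further paper, which we have not seen and do not use.

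We obtain two more consequences. Tight systems are dualizable, with best possible constant $3$ (Corollary \ref{cor:core}(c) and Example \ref{eg:three}(b)). They also satisfy Arveson's extension theorem in every representation (Corollary \ref{cor:Arveson}). The latter was proved by Chatzinikolaou, Kakariadis, Kim and Paraskevas \cite[Theorem C]{CKKP} for completely approximately $1$-generated systems, which form a strictly smaller class.

\section{Preliminaries}

We mostly follow the terminology of \cite{JN,NT}, and refer to \cite{ER} for operator spaces. For an ordered normed space $E$, we write $B_E^+$ for the set of its positive contractions. The cone of $E$ is \emph{generating} if $E_\sa=E_+-E_+$. Identity matrices and operators are denoted by $I$.

\begin{defn}
(a) A \emph{semi-matrix ordered operator space} (SMOS) is an operator space $X$ with an involution that is isometric on every $\BM_n(X)$, and with closed convex cones $\BM_n(X)_+\subseteq \BM_n(X)_\sa$ that are stable under direct sums and under $x\mapsto \alpha^*x\alpha$ for scalar matrices $\alpha$. It is an \emph{operator system} if it admits a completely isometric complete order monomorphism into some $\CL(\KH)$.

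\noindent
(b) If $Y$ is a complete SMOS, then $Y^*$ is a SMOS in which $f^*(y):=\overline{f(y^*)}$ and the positive elements of $\BM_n(Y^*)=\CB(Y,\BM_n)$ are the completely positive maps. It is called a \emph{dual SMOS}. It is a \emph{dual operator system} if a map as in (a) can be chosen to be a weak$^*$-homeomorphism onto a weak$^*$-closed subspace.
\end{defn}

Completely positive maps are self-adjoint by convention. We write $\CCP$ (respectively, $\CCP_w$) for sets of (weak$^*$-continuous) completely positive complete contractions. For a complete SMOS $Y$, one has
\begin{equation}\label{eqt:CCP}
\CCP(Y,\BM_n)=B^+_{\BM_n(Y^*)}\quad\text{and}\quad \CCP_w(Y^*,\BM_n)=B^+_{\BM_n(Y)}.
\end{equation}
Here $x\in \BM_n(Y)$ is viewed as a map $Y^*\to\BM_n$. For $f\in \BM_m(Y^*)$, the matrices $x^{(m)}(f)$ and $f^{(n)}(x)$ are unitarily equivalent.

Compressing to finite dimensional subspaces shows that the matrix norm and the matrix cone of an operator system $S$ are determined by the sets $\CCP(S,\BM_n)$. For a dual operator system, the weak$^*$-continuous members of these sets suffice. In any SMOS,
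\begin{equation}\label{eqt:sa}
\|x\|=\left\|\begin{pmatrix}0&x\\x^*&0\end{pmatrix}\right\|,
\end{equation}
so that matrix norms can be compared on self-adjoint matrices alone. The symbol $\cong$ stands for a completely isometric complete order isomorphism. It involves the weak$^*$-topologies only when we say so.

\begin{ntn}
Let $Y$ be a complete SMOS.

\noindent
(a) Let $\iota_Y$ be the evaluation map from $Y$ to $\bigoplus_{n}^{\ell^\infty}C\big(\CCP(Y,\BM_n);\BM_n\big)$. The norm closure of its range is the operator system $Y_\os$.

\noindent
(b) Let $\mu_Y$ be the evaluation map from $Y^*$ to the von Neumann algebra
$$\mathrm{N}(Y^*):={\bigoplus}_{n}^{\ell^\infty}\ell^\infty\big(B^+_{\BM_n(Y)};\BM_n\big).$$
It is weak$^*$-continuous, and the weak$^*$-closure of its range is the dual operator system $Y^\rd$. For $f\in \BM_n(Y^*)$, put
$$\|f\|_\rd:=\|\mu_Y^{(n)}(f)\|=\sup\big\{\|f^{(m)}(a)\|:a\in B^+_{\BM_m(Y)};\ m\in\BN\big\}.$$

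\noindent
(c) For a dual operator system $V$ with predual $V_*$, put $V_\#:=(V_*)_\os$.
\end{ntn}

The next lemma collects the basic facts that we quote. They are Lemma 3.1(a), (b), (d), (e), (f) and Lemmas 2.3(b), 2.6 and 2.7 of \cite{NT}; see also \cite{JN,Ng}. The main theorems of \cite{NT} will not be used.

\begin{lem}\label{lem:known}
Let $Y$ be a complete SMOS, $T$ a complete operator system and $V$ a dual operator system.

\noindent
(a) Composition with $\iota_Y$ is a bijection from $\CCP(Y_\os,T)$ onto $\CCP(Y,T)$.

\noindent
(b) Composition with $\mu_Y$ is a bijection from $\CCP_w(Y^\rd,V)$ onto $\CCP_w(Y^*,V)$.

\noindent
(c) If the cone of $Y$ is generating, then $\mu_Y:Y^*\to Y^\rd$ is a Banach space isomorphism, a weak$^*$-homeomorphism and a complete order isomorphism.

\noindent
(d) A SMOS admitting a completely positive complete isometry into $T$ is an operator system.

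\noindent
(e) Every dual SMOS that is an operator system is a dual operator system, and so is $T^{**}$.
\end{lem}

For a complete operator system $S$ and a dual operator system $V$, parts (a) and (b) provide completely positive complete contractions
$$\beta_S:S^{\rd\rd}\to S^{**},\qquad \sigma_S:(S^\rd)_\#\to S,\qquad \rho_V:(V_\#)^\rd\to V,$$
the first and the third being weak$^*$-continuous. They are determined by
$$\beta_S\circ\mu_{S^\rd}=\mu_S^*,\qquad \sigma_S\circ\iota_{(S^\rd)_*}=(\mu_S)_*,\qquad \rho_V\circ\mu_{V_\#}=\iota_{V_*}^*,$$
where $(\mu_S)_*$ is the preadjoint of $\mu_S$. In \cite{NT}, they are denoted by $\overline{\iota_{S^*}^*}$, $(\iota_{S^*})_\#$ and $\overline{\iota_{V_*}^*}$.

\begin{defn}
A complete operator system $T$ is \emph{tight} if its cone is generating and $\beta_T$ is completely isometric. It is \emph{dualizable} if $\mu_T:T^*\to T^\rd$ is an operator space isomorphism.
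\end{defn}

Non-empty sets $K_n\subseteq \BM_n(Z)$ $(n\in\BN)$ will be said to form a \emph{matrix convex set} if they are stable under direct sums and under $x\mapsto\alpha^*x\alpha$ for scalar contractions $\alpha$. We need the following form of the Effros--Winkler theorem. It is obtained from \cite[Theorem 5.4]{EW} by taking the self-adjoint part of the separating map.

\begin{lem}\label{lem:EW}
Let $Z$ be a $^*$-vector space, with the weak topology given by a separating self-adjoint space of linear functionals. Let $K_m\subseteq\BM_m(Z)_\sa$ $(m\in \BN)$ be closed sets forming a matrix convex set, and let $z\in\BM_n(Z)_\sa\setminus K_n$. Then there is a continuous self-adjoint linear map $\phi:Z\to\BM_n$ with $\phi^{(m)}(w)\leq I$ for all $m\in\BN$ and $w\in K_m$, but $\phi^{(n)}(z)\not\leq I$.
\end{lem}

\section{Duals and preduals of arbitrary operator systems}

We start with the two order properties on which our arguments rest.

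\begin{defn}
Let $Y$ be a SMOS. For $x\in\BM_n(Y)_\sa$, set
$$p_Y(x):=\inf\big\{\|a\|:a\in\BM_n(Y)_+;\ x\leq a\big\}\in[0,\infty].$$

\noindent
(a) $Y$ is \emph{monotone} if $\|a\|\leq\|a+b\|$ for all $n\in\BN$ and $a,b\in\BM_n(Y)_+$.

\noindent
(b) $Y$ has a \emph{dominating cone} if $p_Y(x)\leq\|x\|$ for all $n\in\BN$ and $x\in\BM_n(Y)_\sa$.
\end{defn}

Operator systems are monotone, and dominating cones are generating. The function $p_Y$ is sublinear and increasing. Since the cones are closed,
\begin{equation}\label{eqt:p=0}
p_Y(-x)=0\quad\text{if and only if}\quad x\geq0.
\end{equation}

Let $Y^\rt$ be the complex linear span of $Y_+$. Polarization of $\xi\mapsto\xi^*a\xi$ shows that $\BM_n(Y)_+\subseteq\BM_n(Y^\rt)$. Moreover, $\BM_n(Y^\rt)_\sa$ is the real span of the positive elements $\alpha\otimes a$, with $\alpha\in(\BM_n)_+$ and $a\in Y_+$. Hence $p_Y$ is finite on $\BM_n(Y^\rt)_\sa$.

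Denote by $\CP(Y)$ the set of all self-adjoint linear maps $\phi:Y^\rt\to\BM_k$ $(k\in\BN)$ such that
$$0\leq\phi^{(m)}(a)\leq I\qquad(a\in B^+_{\BM_m(Y)};\ m\in\BN).$$
These maps need not be continuous for the norm of $Y$. In the following, $h_+$ is the positive part of a self-adjoint operator $h$.

\begin{lem}\label{lem:gauge}
If $Y$ is a SMOS and $x\in\BM_n(Y^\rt)_\sa$, then
$$p_Y(x)=\sup\big\{\|\phi^{(n)}(x)_+\|:\phi\in\CP(Y)\big\}.$$
\end{lem}
\begin{proof}
If $x\leq a$ and $a\geq0$, then $\phi^{(n)}(x)\leq\|a\|I$ for $\phi\in\CP(Y)$. Thus the supremum is at most $p_Y(x)$.

Conversely, give $Y^\rt$ the weak topology of all linear functionals. The sets
$$K_m:=\{w\in\BM_m(Y^\rt)_\sa:p_Y(w)\leq1\}$$
form a matrix convex set. They are closed, by the Hahn--Banach theorem for the finite sublinear function $p_Y$. Suppose that $0<r<p_Y(x)$. Lemma \ref{lem:EW}, applied to $x/r$, gives a self-adjoint map $\phi$ with $\phi^{(m)}\leq I$ on each $K_m$ and $\|\phi^{(n)}(x)_+\|>r$. As $K_m$ contains both $B^+_{\BM_m(Y)}$ and the cone $-\BM_m(Y)_+$, we have $\phi\in\CP(Y)$.
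\end{proof}

We equip $Y^\rt$ with the cones $\BM_n(Y)_+$ and with
$$\|x\|_\rt:=\sup\big\{\|\phi^{(n)}(x)\|:\phi\in\CP(Y)\big\}\qquad(x\in\BM_n(Y^\rt)).$$
Lemma \ref{lem:gauge} gives
\begin{equation}\label{eqt:t-norm}
\|x\|_\rt=\max\{p_Y(x),p_Y(-x)\}\qquad(x\in\BM_n(Y^\rt)_\sa).
\end{equation}
Note that this structure depends only on the sets $B^+_{\BM_n(Y)}$. When $Y$ is complete and monotone, we call $Y^\rt$ the \emph{tight core} of $Y$.

\begin{prop}\label{prop:core}
Let $Y$ be a complete monotone SMOS.

\noindent
(a) $Y^\rt$ is a complete operator system with a dominating cone, and $B^+_{\BM_n(Y^\rt)}=B^+_{\BM_n(Y)}$ for all $n$.

\noindent
(b) The inclusion $\epsilon:Y^\rt\to Y$ is bounded, $\mu_Y=\mu_{Y^\rt}\circ\epsilon^*$, and $Y^\rd=(Y^\rt)^\rd$.

\noindent
(c) If $Y$ is an operator system, then $\epsilon$ is completely contractive. If, in addition, $Y$ has a dominating cone, then $Y^\rt=Y$ completely isometrically.
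\end{prop}
\begin{proof}
(a) For $a\geq0$, monotonicity gives $p_Y(a)=\|a\|$, while $p_Y(-a)=0$. Therefore,
\begin{equation}\label{eqt:same}
\|a\|_\rt=\|a\|\qquad(a\in\BM_n(Y)_+).
\end{equation}
If $-b\leq x\leq a$ with $a,b\geq0$, then $0\leq x+b\leq a+b$, and so $\|x\|\leq\|a\|+2\|b\|$. By \eqref{eqt:t-norm} and \eqref{eqt:sa}, we obtain $\|\cdot\|\leq3\|\cdot\|_\rt$. In particular, $\|\cdot\|_\rt$ is a norm.

The direct sum of all $\phi\in\CP(Y)$ is a complete isometry on $Y^\rt$. It is a complete order monomorphism by Lemma \ref{lem:gauge} and \eqref{eqt:p=0}. Hence $Y^\rt$ is an operator system. By \eqref{eqt:same}, it has the same positive contractions as $Y$, and $p_{Y^\rt}=p_Y\leq\|\cdot\|_\rt$ on $\BM_n(Y^\rt)_\sa$.

For completeness, let $x_k\in Y^\rt_\sa$ satisfy $\sum_k\|x_k\|_\rt<\infty$. Choose $a_k\in Y_+$ with $x_k\leq a_k$ and $\|a_k\|\leq\|x_k\|_\rt+2^{-k}$, and put $b_k:=a_k-x_k\in Y_+$. By \eqref{eqt:same}, both $\sum_k a_k$ and $\sum_k b_k$ converge absolutely in $Y$. Their sums and their tails are positive, so \eqref{eqt:same} shows that they converge in $Y^\rt$ as well. Hence so does $\sum_k x_k$.

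\noindent
(b) We have seen that $\epsilon$ is bounded. By (a), $\mathrm{N}(Y^*)=\mathrm{N}((Y^\rt)^*)$ and $\mu_Y=\mu_{Y^\rt}\circ\epsilon^*$. Since $\epsilon$ is injective, the range of $\epsilon^*$ is weak$^*$-dense. As $\mu_{Y^\rt}$ is weak$^*$-continuous, the ranges of $\mu_Y$ and $\mu_{Y^\rt}$ have the same weak$^*$-closure.

\noindent
(c) In an operator system, $-b\leq x\leq a$ implies $\|x\|\leq\max\{\|a\|,\|b\|\}$. This gives $\|\cdot\|\leq\|\cdot\|_\rt$. If the cone is dominating, then it spans $Y$, and \eqref{eqt:t-norm} gives the opposite inequality.
\end{proof}

\begin{lem}\label{lem:major}
Let $T$ be a complete operator system.

\noindent
(a) Suppose that $f\in\BM_n(T^*)_\sa$ satisfies $f^{(m)}(a)\leq I$ for all $m\in\BN$ and $a\in B^+_{\BM_m(T)}$. Then $f\leq g$ for some $g\in\CCP(T,\BM_n)$.

\noindent
(b) Every self-adjoint contraction in $\BM_n(T^\rd)$ is majorized by a positive contraction.

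\noindent
(c) Suppose that $T$ has a dominating cone. A completely positive map from $T$ to an operator system is completely contractive as soon as it is contractive on every $\BM_n(T)_+$. Consequently,
\begin{equation}\label{eqt:same-dual}
\mu_T^{(n)}\big(\CCP(T,\BM_n)\big)=B^+_{\BM_n(T^\rd)}\qquad(n\in\BN).
\end{equation}
\end{lem}
\begin{proof}
(a) The sets $K_m:=\CCP(T,\BM_m)-\BM_m(T^*)_+$ form a matrix convex set. Each of them is weak$^*$-closed, being the difference of a compact set and a closed set. If $f\notin K_n$, then Lemma \ref{lem:EW} gives $x\in\BM_n(T)_\sa$ with $h^{(n)}(x)\leq I$ for all $h\in K_m$ and all $m$, but $f^{(n)}(x)\not\leq I$. For $g\in\CCP(T,\BM_m)$ and $t>0$, both $g$ and $-tg$ lie in $K_m$. Hence $0\leq g^{(n)}(x)\leq I$. Since $T$ is an operator system, $x\in B^+_{\BM_n(T)}$, contrary to the assumption on $f$.

\noindent
(b) By Proposition \ref{prop:core}, we may replace $T$ with $T^\rt$, and so assume that its cone is generating. By Lemma \ref{lem:known}(c), the given contraction is $\mu_T^{(n)}(f)$ for a self-adjoint $f$ with $\|f\|_\rd\leq1$. If $g$ is as in (a), then $\mu_T^{(n)}(g)$ is the required majorant.

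\noindent
(c) Let $\phi$ be such a map. If $x\in\BM_n(T)_\sa$ and $\|x\|<1$, then $-b\leq x\leq a$ for some $a,b\in B^+_{\BM_n(T)}$. Thus $-I\leq\phi^{(n)}(x)\leq I$, and the first claim follows from \eqref{eqt:sa}. Together with Lemma \ref{lem:known}(c), it gives \eqref{eqt:same-dual}.
\end{proof}

\begin{prop}\label{prop:tight}
For a complete operator system $T$, the following are equivalent.
\begin{enumerate}[(T1)]
\item $T$ is tight.
\item $T^*$ is monotone.
\item For each $n$, the norm closure of $B^+_{\BM_n(T)}-\BM_n(T)_+$ contains all self-adjoint contractions in $\BM_n(T)$.
\item $T$ has a dominating cone.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose for the moment that $T$ has a generating cone. So does $T^\rd$, by Lemma \ref{lem:major}(b). Using Lemma \ref{lem:known}(c) twice, we identify $T^\rd$ with $T^*$, and $T^{\rd\rd}$ with $T^{**}$, as matrix ordered spaces. Then $\beta_T$ is the identity map; in particular, it is a complete order isomorphism. It is completely isometric if and only if
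\begin{equation}\label{eqt:tight}
\|z\|=\sup\big\{\|z^{(m)}(g)\|:g\in\BM_m(T^*)_+;\ \|g\|_\rd\leq1;\ m\in\BN\big\}
\end{equation}
for all $n\in\BN$ and $z\in\BM_n(T^{**})$.

\noindent
$(T1)\Rightarrow(T2)$. Taking $z\in\BM_n(T)$ in \eqref{eqt:tight}, we see that every positive $g$ with $\|g\|_\rd\leq1$ is completely contractive. Thus the norm of $T^*$ agrees on positive matrices with $\|\cdot\|_\rd$, which is monotone.

\noindent
$(T2)\Rightarrow(T3)$. The closures in (T3) are weakly closed and form a matrix convex set. Suppose that a self-adjoint contraction $x\in\BM_n(T)$ lies outside this set. Lemma \ref{lem:EW} gives $f\in\BM_n(T^*)_+$ with $\|f\|_\rd\leq1$ and $f^{(n)}(x)\not\leq I$. By Lemma \ref{lem:major}(a), we have $0\leq f\leq g$ for a complete contraction $g$. Then (T2) gives $\|f\|\leq1$, a contradiction.

\noindent
$(T3)\Rightarrow(T4)$. Let $x_0\in\BM_n(T)$ be a self-adjoint contraction and $0<\delta<1$. Choose inductively $a_k\geq0$ and self-adjoint $x_{k+1}$ with
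$$x_k\leq a_k+x_{k+1},\qquad\|a_k\|\leq\delta^k,\qquad\|x_{k+1}\|\leq\delta^{k+1}\qquad(k\geq0).$$
Then $x_0\leq\sum_k a_k$, so that $p_T(x_0)\leq(1-\delta)^{-1}$. Now let $\delta\to0$.

\noindent
$(T4)\Rightarrow(T1)$. The cone is generating. By \eqref{eqt:same-dual} and \eqref{eqt:CCP}, the supremum in \eqref{eqt:tight} is taken over the sets $\CCP_w(T^{**},\BM_m)$. It equals $\|z\|$ because $T^{**}$ is a dual operator system.
\end{proof}

We can now answer Q1). The proof also determines exactly which SMOS give rise to tight systems.

\begin{thm}\label{thm:always}
Let $Y$ be a complete SMOS, $S$ a complete operator system and $V$ a dual operator system.

\noindent
(a) $Y_\os$ is tight if and only if $Y^*$ is monotone. In particular, $V_\#$ is tight.

\noindent
(b) $Y^\rd$ is tight if and only if $Y$ is monotone. In particular, $S^\rd$ is tight.

\noindent
(c) $\sigma_S$ is a completely isometric complete order isomorphism from $(S^\rd)_\#$ onto $S^\rt$. Moreover, $S^{\rd\rd}\cong(S^\rt)^{**}$.

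\noindent
(d) $\rho_V$ is a completely isometric complete order isomorphism from $(V_\#)^\rd$ onto $V^\rt$.
\end{thm}
\begin{proof}
(a) The map $\iota_Y^*:(Y_\os)^*\to Y^*$ is injective. By Lemma \ref{lem:known}(a) and \eqref{eqt:CCP}, it sends the positive contractions onto the positive contractions at each matrix level. It therefore restricts to additive norm-preserving bijections between the cones. Hence $(Y_\os)^*$ is monotone if and only if $Y^*$ is, and Proposition \ref{prop:tight} applies. For $Y=V_*$, the dual $Y^*=V$ is an operator system and so is monotone.

\noindent
(b) If $Y$ is monotone, then $Y^\rd=(Y^\rt)^\rd$ by Proposition \ref{prop:core}. This is tight by Lemma \ref{lem:major}(b) and Proposition \ref{prop:tight}.

Conversely, if $Y^\rd$ is tight, then $(Y^\rd)^*$ is monotone, and so is its subspace $(Y^\rd)_*$. The map $(\mu_Y)_*:(Y^\rd)_*\to Y$ is injective, since $\mu_Y$ has weak$^*$-dense range. By Lemma \ref{lem:known}(b) and \eqref{eqt:CCP}, it sends the positive contractions onto the positive contractions at each level. As in (a), $Y$ is monotone.

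\noindent
(c) Put $T:=S^\rt$, so that $S^\rd=T^\rd$. By Lemma \ref{lem:known}(c), $(\mu_T)_*:(T^\rd)_*\to T$ is bijective. By \eqref{eqt:same-dual} and \eqref{eqt:CCP},
$$\CCP\big((T^\rd)_*,\BM_m\big)=\big\{g\circ(\mu_T)_*:g\in\CCP(T,\BM_m)\big\}.$$
As $T$ is an operator system, it follows that the images of a matrix over $(T^\rd)_*$ under $\iota_{(T^\rd)_*}$ and under $(\mu_T)_*$ have the same norm, and that one is positive exactly when the other is. Hence the range of $\iota_{(T^\rd)_*}$ is complete, and $\sigma_T$ is a completely isometric complete order isomorphism onto $T$. Proposition \ref{prop:core}(b) gives $(\mu_S)_*=\epsilon\circ(\mu_T)_*$, and so $\sigma_S=\epsilon\circ\sigma_T$. Finally, $T$ is tight by Proposition \ref{prop:tight}, whence $S^{\rd\rd}=T^{\rd\rd}\cong T^{**}$.

\noindent
(d) Put $R:=V_\#$, which is tight by (a). Then $\mu_R$ is bijective and $\rho_V=\iota_{V_*}^*\circ\mu_R^{-1}$ is injective. By \eqref{eqt:same-dual} and the proof of (a),
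$$\rho_V^{(n)}\big(B^+_{\BM_n(R^\rd)}\big)=B^+_{\BM_n(V)}\qquad(n\in\BN).$$
Tight cores depend only on these sets, so $\rho_V$ identifies $(R^\rd)^\rt$ with $V^\rt$. By Lemma \ref{lem:major}(b) and Proposition \ref{prop:core}(c), we have $(R^\rd)^\rt=R^\rd$.
\end{proof}

The following strengthens \cite[Theorem 3.9]{NT} and answers Q2). None of the cones in it is assumed to be generating.

\begin{thm}\label{thm:predual}
For a complete operator system $T$, the following are equivalent.
\begin{enumerate}[(S1)]
\item $T$ is tight.
\item For every $n\in\BN$ and $x\in\BM_n(T)_\sa$ with $\|x\|<1$, there is $a\in B^+_{\BM_n(T)}$ with $x\leq a$.
\item $\sigma_T:(T^\rd)_\#\to T$ is a completely isometric complete order isomorphism.
\item $T\cong W_\#$ for a dual operator system $W$.
\item $T^{**}\cong R^\rd$ for a complete operator system $R$.
\end{enumerate}
\end{thm}
\begin{proof}
$(S1)\Leftrightarrow(S2)$. Statement (S2) says that the cone is dominating, so this is contained in Proposition \ref{prop:tight}.

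\noindent
$(S2)\Rightarrow(S3)$. Combine Proposition \ref{prop:core}(c) with Theorem \ref{thm:always}(c).

\noindent
$(S3)\Rightarrow(S4)$. Take $W=T^\rd$.

\noindent
$(S4)\Rightarrow(S1)$. This is Theorem \ref{thm:always}(a).

\noindent
$(S1)\Rightarrow(S5)$. Take $R=T^\rd$ and use $\beta_T$.

\noindent
$(S5)\Rightarrow(S1)$. By Theorem \ref{thm:always}(b), $T^{**}$ is tight, so $T^{***}$ is monotone. The canonical map $T^*\to T^{***}$ is a completely positive complete isometry. Hence $T^*$ is monotone, and Proposition \ref{prop:tight} applies.
\end{proof}

\begin{cor}\label{cor:core}
Let $S$ and $T$ be complete operator systems.

\noindent
(a) $S^\rd\cong T^\rd$ weak$^*$-homeomorphically if and only if $S^\rt\cong T^\rt$.

\noindent
(b) If $T$ is tight, then $\CCP(T,S)=\CCP(T,S^\rt)$.

\noindent
(c) If $T$ is tight, then $\|f\|_\rd\leq\|f\|\leq3\|f\|_\rd$ for all $f\in\BM_n(T^*)$. In particular, $T$ is dualizable.
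\end{cor}
\begin{proof}
(a) This follows from $(S^\rd)_\#\cong S^\rt$ and $S^\rd=(S^\rt)^\rd$.

\noindent
(b) A member of $\CCP(T,S)$ has its range in $S^\rt$ and preserves positive contractions at all levels. By Lemma \ref{lem:major}(c), it lies in $\CCP(T,S^\rt)$. The other inclusion comes from Proposition \ref{prop:core}(c).

\noindent
(c) For $x$ and $a$ as in (S2), we have $x=a-(a-x)$, where $a-x$ is positive of norm at most $2$. Now apply $f$ and use \eqref{eqt:sa}.
\end{proof}

\begin{eg}\label{eg:three}
(a) \emph{The tight core need not be closed.} Let $S$ be the space of convergent sequences, with its usual matrix norm. Put $(\Delta x)(k):=x(k)-x(k-1)$, where $x(0):=0$, and declare $x\in\BM_n(S)$ positive if $(\Delta x)(k)\geq0$ for all $k$. The map $x\mapsto x\oplus\frac12\Delta x$ realizes $S$ as an operator system. Here $S^\rt$ is the proper dense subspace of sequences of bounded variation. The map $\Delta$ sends $B^+_{\BM_n(S)}$ onto the set of sequences of positive matrices with sum at most $I$, which is $\CCP_w(\ell^\infty,\BM_n)$. Thus $S^\rt\cong Y^\rt$ for $Y=(\ell^\infty)_*$, and $S^\rd\cong Y^\rd\cong\ell^\infty$.

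\smallskip\noindent
(b) \emph{The constant $3$ is optimal.} In the $C^*$-algebra $\BC^4$, consider
$$S:=\{z:2z_1+2z_2=z_3+z_4\},$$
and let $T:=S^\rt$. The elements $a:=(1,0,1,1)$, $b:=(0,1,1,1)$ and $x:=(1,-1,-1,1)$ of $S$ satisfy $-b\leq x\leq a$. Hence $x\in T$ and $\|x\|_\rt\leq1$. Define
$$f(z):=z_4-2z_2=2z_1-z_3\qquad(z\in T).$$
On $B^+_{\BM_m(T)}=B^+_{\BM_m(S)}$, the first expression gives $f^{(m)}\leq I$ and the second gives $f^{(m)}\geq-I$. So $\|f\|_\rd\leq1$, whereas $f(x)=3$. In particular, the self-adjoint contraction $x$ in the tight system $T$ is not in the closure of $B_T^+-B_T^+$.

\smallskip\noindent
(c) \emph{Finitely many matrix levels do not suffice in (S2).} Fix $k\in\BN$. Let $E_{ij}$ $(i,j\geq0)$ be the matrix units in $\CL(\ell^2)$, and let $R$ be the closed span of $I$ and all $E_{j0},E_{0j}$ with $j\geq1$. Let $T$ be $R$, with the same cones and with the matrix norm
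$$\|x\|_T:=\sup\big\{\|\phi^{(n)}(x)\|:\phi:R\to\BM_k\text{ is unital and completely positive}\big\}.$$
Compressions to $k$-dimensional subspaces show that $\|x\|_T=\|x\|_R$ when $x\in\BM_n(R)_\sa$ and $n\leq k$. Hence $T$ is a complete SMOS, and it is an operator system by Lemma \ref{lem:known}(d). It satisfies (S2) for $n\leq k$, with $a=I$.

Let $\tau(y):=y_{00}$ and $u:=I-2E_{00}$. Then $y+uyu=2\tau(y)I$ for $y\in R$, which gives
$$\|a\|_R\leq2\|\tau^{(n)}(a)\|\leq2\|a\|_T\qquad(a\in\BM_n(R)_+).$$
Thus every finite dimensional compression $g$ of $R$, regarded as a matrix over $T^*$, satisfies $\|g\|_\rd\leq2$. On the other hand, let $x\in\BM_N(R)$ have first column $(E_{10},\dots,E_{N0})$ and zeros elsewhere. Then $\|x\|_R=\sqrt N$. Since $\sum_j|\omega(E_{j0})|^2\leq1$ for each contractive functional $\omega$ on $R$, an estimate by the Hilbert--Schmidt norm gives $\|x\|_T\leq k$. So the completely bounded norms of the maps $g$ on $T$ are unbounded. Therefore $T$ is not dualizable, and hence not tight.
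\end{eg}

\section{Operator space preduals of tight operator systems}

In a unital operator system, self-adjointness and positivity are detected by distances to multiples of the unit. The following inequality is our substitute for the unit.

\begin{lem}\label{lem:key}
Let $T$ be a tight operator system. If $x\in\BM_n(T)_\sa$ and $p_T(x)>0$, then
$$\sup\big\{\|a+x\|:a\in B^+_{\BM_n(T)}\big\}\geq1+p_T(x).$$
\end{lem}
\begin{proof}
For $r>p_T(x)$, there is $a\in B^+_{\BM_n(T)}$ with $x\leq ra$. Then $a+x\geq(1+r^{-1})x$. Since the cone is dominating,
$$\|a+x\|\geq p_T(a+x)\geq(1+r^{-1})p_T(x).$$
Now let $r$ decrease to $p_T(x)$.
\end{proof}

\begin{lem}\label{lem:balls}
Let $T$ be a tight operator system and $x\in\BM_n(T)$ be a contraction.

\noindent
(a) $x$ is self-adjoint if and only if $\|a+\mathrm{i}tx\|\leq1+t^2$ for all $a\in B^+_{\BM_n(T)}$ and $t\in\BR$.

\noindent
(b) If $x$ is self-adjoint, then $x\geq0$ if and only if $\|a-x\|\leq1$ for all $a\in B^+_{\BM_n(T)}$.

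\noindent
Consequently, the set of self-adjoint contractions and the set of positive contractions in $\BM_n(T)$ are both intersections of closed balls.
\end{lem}
\begin{proof}
We may assume that $T\subseteq\CL(\KH)$.

\noindent
(a) Suppose that $x=x^*$. Let $\xi\in\KH^n$ be a unit vector and put $\delta:=\|(I-a)\xi\|$. As $a^2+(I-a)^2\leq I$, we have $\|a\xi\|^2\leq1-\delta^2$. Since $\mathrm{Re}\langle\xi,\mathrm{i}x\xi\rangle=0$,
\begin{align*}
\|(a+\mathrm{i}tx)\xi\|^2&=\|a\xi\|^2+2t\,\mathrm{Re}\langle(a-I)\xi,\mathrm{i}x\xi\rangle+t^2\|x\xi\|^2\\
&\leq1-\delta^2+2|t|\delta+t^2\ \leq\ 1+2t^2\ \leq\ (1+t^2)^2.
\end{align*}

Conversely, assume the inequalities, and write $x=h+\mathrm{i}k$ with $h,k$ self-adjoint. Taking real parts gives $\|a+tk\|\leq1+t^2$ for all $a\in B^+_{\BM_n(T)}$ and $t\in\BR$. By \eqref{eqt:t-norm} and Proposition \ref{prop:core}(c), there is $s\in\{1,-1\}$ with $p_T(sk)=\|k\|$. If $k\neq0$, then Lemma \ref{lem:key}, applied to $tsk$, yields $1+t\|k\|\leq1+t^2$ for all $t>0$. This is false for small $t$.

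\noindent
(b) If $x\geq0$, then $-I\leq a-x\leq I$. Conversely, the inequalities and Lemma \ref{lem:key} force $p_T(-x)=0$, and so $x\geq0$ by \eqref{eqt:p=0}.
\end{proof}

By an \emph{operator space predual} of an operator system $V$, we mean a complete operator space $Y$ together with a completely isometric identification $V=Y^*$. No involution or order is given on $Y$, and no relation between $\sigma(V,Y)$ and the involution or the order of $V$ is assumed. The following strengthens \cite[Theorem 3.10]{NT} and answers Q3).

\begin{thm}\label{thm:dual}
Let $V$ be an operator system.

\noindent
(a) Suppose that $V$ is tight and that $Y$ is any operator space predual of $V$. Then $V$ is a dual operator system with $V_*=Y$, and $\rho_V:(V_\#)^\rd\to V$ is a completely isometric complete order isomorphism and a weak$^*$-homeomorphism.

\noindent
(b) The following are equivalent.
\begin{enumerate}[(D1)]
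\item $V\cong S^\rd$ for a complete operator system $S$.
\item $V$ has an operator space predual, and for every $n$, each self-adjoint contraction in $\BM_n(V)$ is majorized by a positive contraction.
\item $V$ has an operator space predual and is tight.
\item $V\cong T^\rd$ for a tight operator system $T$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Since $V=Y^*$ completely isometrically, $\BM_n(V)$ is a dual Banach space whose weak$^*$-topology is that of entrywise $\sigma(V,Y)$-convergence (see \cite[Lemma 4.1.1]{ER}). Its closed balls are weak$^*$-closed. By Lemma \ref{lem:balls} and the Krein--\v{S}mulian theorem, both $\BM_n(V)_\sa$ and $\BM_n(V)_+$ are weak$^*$-closed.

Let $\{v_j\}$ be a bounded net that weak$^*$-converges to $v\in V$, and write $v_j=h_j+\mathrm{i}k_j$ with $h_j,k_j\in V_\sa$. Every weak$^*$-cluster point $(h,k)$ of the bounded net $\{(h_j,k_j)\}$ satisfies $h,k\in V_\sa$ and $h+\mathrm{i}k=v$. There is only one such pair, so compactness gives $v_j^*\to v^*$. Regard $Y$ as an operator subspace of $V^*$. For $y\in Y$, we have just shown that the functional $y^*$ is weak$^*$-continuous on bounded sets. By the Krein--\v{S}mulian theorem again, $y^*\in Y$.

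Thus $Y$ is a closed self-adjoint subspace of $V^*$, and it inherits the structure of a complete SMOS. Its positive matrices are the weak$^*$-continuous completely positive maps from $V$ to matrix algebras. The dual involution on $Y^*=V$ is the given one, and $\BM_n(V)_+\subseteq\BM_n(Y^*)_+$. Let $v\in\BM_n(V)_\sa\setminus\BM_n(V)_+$. Lemma \ref{lem:EW}, applied to $-v$ and the closed cones $-\BM_m(V)_+$, gives $y\in\BM_n(Y)_+$ with $y^{(n)}(v)\not\geq0$. Hence $\BM_n(V)_+=\BM_n(Y^*)_+$.

It follows that $V$ is the dual SMOS of $Y$, and so is a dual operator system by Lemma \ref{lem:known}(e). Since $V^\rt=V$, Theorem \ref{thm:always}(d) shows that $\rho_V$ is a completely isometric complete order isomorphism onto $V$. Being weak$^*$-continuous and bijective, it is the adjoint of a Banach space isomorphism, and hence a weak$^*$-homeomorphism.

\noindent
(b) $(D1)\Rightarrow(D2)$. The space $S^\rd$ is a dual operator space, and Lemma \ref{lem:major}(b) applies.

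\noindent
$(D2)\Rightarrow(D3)$. Being a dual space, $V$ is complete. It is tight by Theorem \ref{thm:predual}.

\noindent
$(D3)\Rightarrow(D4)$. By part (a) and Theorem \ref{thm:always}(a), one may take $T=V_\#$.

\noindent
$(D4)\Rightarrow(D1)$. This is immediate.
\end{proof}

Part (a) fails for dualizable operator systems, even for those arbitrarily close to being tight.

\begin{eg}\label{eg:not-dual}
Fix $0<\delta<1$ and a free ultrafilter $\omega$ on $\BN$. Put
$$\lambda(x):=x(1)-\delta\lim_{k\to\omega}x(k)\qquad(x\in\ell^\infty).$$
Let $V$ be $\ell^\infty$ with the operator system structure induced by $x\mapsto x\oplus\frac12\lambda(x)\in\ell^\infty\oplus\BC$. Its matrix norm is the usual one, so $V$ has an operator space predual. Put $c:=(1+\delta)/(1-\delta)$. The constant sequence $cI$ is positive in $\BM_n(V)$. It majorizes every self-adjoint contraction $x$, because
$$\lambda^{(n)}(x)\leq(1+\delta)I=\lambda^{(n)}(cI).$$
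Thus $p_V\leq c\|\cdot\|$ at all levels, and $V$ is dualizable by the argument for Corollary \ref{cor:core}(c).

However, the indicator functions of the sets $\{2,\dots,k\}$ belong to $V_+$, while their $\sigma(\ell^\infty,\ell^1)$-limit does not. By the uniqueness of preduals of $W^*$-algebras \cite{Sak}, every isometric predual of $\ell^\infty$ induces this topology. So $V$ is not a dual operator system with respect to any predual.
\end{eg}

Finally, Lemma \ref{lem:key} shows that $p_T$ can be computed in any representation of a tight system $T$. The passage from part (a) to part (b) below is the usual unitization argument; compare \cite{Wer,Rus}.

\begin{cor}\label{cor:Arveson}
Let $T$ be a tight operator system and $\Lambda:T\to\CL(\KH)$ be a completely positive complete isometry.

\noindent
(a) $\|\Lambda^{(n)}(x)_+\|=p_T(x)$ for all $x\in\BM_n(T)_\sa$. In particular, $\Lambda$ is a complete order monomorphism.

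\noindent
(b) For every Hilbert space $\KK$ and every $\phi\in\CCP(T,\CL(\KK))$, there exists $\psi\in\CCP(\CL(\KH),\CL(\KK))$ with $\psi\circ\Lambda=\phi$.
\end{cor}
\begin{proof}
(a) We may assume that $\|x\|\leq1$. Put $r:=\|\Lambda^{(n)}(x)_+\|$. Clearly $r\leq p_T(x)$. For $a\in B^+_{\BM_n(T)}$, we have $-I\leq\Lambda^{(n)}(a+x)\leq(1+r)I$, and so $\|a+x\|\leq1+r$. If $p_T(x)>0$, then Lemma \ref{lem:key} gives $p_T(x)\leq r$; otherwise this is trivial. The second claim follows from \eqref{eqt:p=0}.

\noindent
(b) Regard $T$ as a subsystem of $\CL(\KH\oplus\BC)$ through $\Lambda\oplus0$. Extend $\phi$ to a unital linear map $\tilde\phi$ on $T+\BC I$. Suppose that $x+\alpha\otimes I\geq0$, where $x\in\BM_n(T)$ and $\alpha\in\BM_n$. Then $\alpha\geq0$ and $x=x^*$. For $\delta>0$ and $\gamma:=(\alpha+\delta I)^{-1/2}$, we have $-\gamma x\gamma\leq I$. By (a), $p_T(-\gamma x\gamma)\leq1$, and hence $\phi^{(n)}(-\gamma x\gamma)\leq I$. This means that $\phi^{(n)}(x)+(\alpha+\delta I)\otimes I\geq0$. Letting $\delta\to0$, we see that $\tilde\phi$ is completely positive. By Arveson's theorem, it has a unital completely positive extension to $\CL(\KH\oplus\BC)$. The restriction of this extension to $\CL(\KH)$ is the required map.
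\end{proof}

In a completely approximately $1$-generated system, as considered in \cite[Theorem C]{CKKP}, every self-adjoint contraction at any level is a limit of differences of two positive contractions. Such a system, when complete, satisfies (T3) and is therefore tight. Example \ref{eg:three}(b) shows that Corollary \ref{cor:Arveson} covers strictly more systems.

\end{document}
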